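\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}[subsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Dm}{\cD^{(m)}}
\newcommand{\Dh}{\widehat{\cD}^{(m)}}
\newcommand{\Dd}{\cD^{\dagger}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}

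\title{A short proof of the Beilinson--Bernstein theorem\\
for arithmetic $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noot-Huyghe showed that formal flag varieties in mixed characteristic are affine
for Berthelot's sheaves of arithmetic differential operators. We derive this
directly from Serre's theorem on the special fibre and two Euler identities on
the generic fibre. The proof uses no bound on torsion in cohomology, and it does
not use the localization theorem in characteristic $0$.

\smallskip
Noot-Huyghe a \'etabli l'affinit\'e des vari\'et\'es de drapeaux formelles pour
les op\'erateurs diff\'erentiels arithm\'etiques de Berthelot. Nous la
d\'eduisons du th\'eor\`eme de Serre sur la fibre sp\'eciale et de deux
identit\'es d'Euler sur la fibre g\'en\'erique, sans borner la torsion de la
cohomologie ni invoquer le th\'eor\`eme de localisation en caract\'eristique $0$.
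\end{abstract}

\tableofcontents

\section*{Introduction}

Our base is a discrete valuation ring $V$ whose fraction field $K$ has
characteristic $0$ and whose residue field has characteristic $p>0$. Given a
noetherian formal $V$-scheme $\cX$ and a coherent sheaf of rings $\cD$ on it, we
call $\cX$ \emph{$\cD$-affine} when
\begin{enumerate}
\item[(i)] every coherent $\cD$-module $\cM$ is acyclic, that is,
$H^n(\cX,\cM)=0$ for $n\geq1$;
\item[(ii)] $\Gamma(\cX,\cdot)$ is an equivalence from coherent $\cD$-modules to
finitely presented $\Gamma(\cX,\cD)$-modules.\footnote{The introduction of
\cite{NH} says ``of finite type''. Its Corollaire 2.3.7, where the equivalence
is proved, has finite presentation. At finite level the two agree, by
\ref{sections} below.}
\end{enumerate}
For a variety over a field, the term refers to the same properties with
quasi-coherent $\cD$-modules and arbitrary modules over the global sections.

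Take a semisimple $V$-group scheme $G$ and a parabolic subgroup $P$, and let
$\cX$ be the formal completion of $X=G/P$. Let $\lambda$ be a character of $P$
with $\lambda+\rho$ dominant and regular. Noot-Huyghe \cite{NH} proved that
$\cX$ is $\Dd_{\cX,\Q}(\lambda)$-affine, and $\Dh_{\cX,\Q}(\lambda)$-affine for
every $m$. The purpose of this note is to give a short proof of that theorem
(\ref{main}), for all $p$, $G$ and $P$. We also recover her general criterion
for passing from the generic fibre to the formal scheme, with one hypothesis
fewer (\ref{criterion}), and her results on the algebras of global sections.

Over a field of characteristic $0$, the $\cD$-affinity of flag varieties goes
back to Beilinson--Bernstein \cite{BB} and Brylinski--Kashiwara \cite{BK}. Over
a field of characteristic $p$ it holds for projective spaces \cite{Haa} and
fails for some Grassmannians \cite{KL}.

In mixed characteristic, projective space was treated first, in \cite{Huy}. The
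proof for $G/P$ in \cite{NH} starts from the theorem of \cite{BB}. It shows that
the higher cohomology of each twist of the uncompleted sheaf $\Dm_X$ is killed
by a power of $p$. Resolutions and a spectral sequence extend this to coherent
modules, a Mittag-Leffler argument carries it to their completions, and further
resolutions carry it to all coherent modules on $\cX$. The later extensions
known to us \cite{AW,HPSS,SA} follow the same pattern.

All these steps can be dropped. The reason is visible on $\mathbf{P}^N$, where
Euler's formula gives
\[
\sum_i\partial_i\,x_i=d+N+1\ \text{ on }\cO(d),\qquad
\sum_i x_i\,\partial_i=d+1\ \text{ on }\cO(d+1).
\]
These are identities between finitely many operators, so they act on every
module, complete or not. The first one, iterated, shows that a module $\cM$ is a
direct summand of a sum of copies of $\cM(r)$ as a sheaf of vector spaces, for
any $r\geq1$. So $\cM$ is acyclic as soon as \emph{one} such twist is. If $\cM$
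is coherent, a large twist of a lattice in $\cM$ is acyclic, because this is true
on the special fibre by Serre's theorem. No torsion ever has to be measured. In
the same way, the second identity gives generation by global sections. On $G/P$
we obtain the first identity from the Casimir operator, and the second from the
first by taking a trace (\ref{euler}).

Several of the ingredients are due to others. Splitting a module off an ample
twist by means of the centre of the enveloping algebra is the method of
\cite{BB}, and Lan and Pan \cite{LP} use a related argument for completed
cohomology. Its formulation as a splitting of induced modules comes from
Kashiwara \cite[1.4]{Kas}, and \cite[2.2.3, 2.3.6]{NH} applies it to the twists
of the sheaf of operators. Proposition~\ref{serre} is a form of \cite[3.5]{Huy}
and \cite[2.3.1]{NH}, which also rest on the graded algebra; we prove it in full.
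Invariant operators like those of \ref{euler} are computed on the basic affine
space in \cite{BBP}, and traces of translation functors are studied in
\cite{Bn}. What we add is the application of the splitting to the completed
module itself, which removes the intermediate steps above, and the short
derivation of the two identities, which replaces the appeal to \cite{BB}.

The results we quote are stated in Section~1. They are Serre's theorem,
Berthelot's basic properties of coherent modules, and standard facts on
homogeneous bundles. Like \cite{NH}, we leave aside the description of the global
sections in terms of $\Lie(G)$.

\section{Notation and reminders}

\subsection{Notation}

We write $\pi$ for a uniformizer of $V$ and $k$ for the residue field. The letter
$X$ denotes a smooth projective $V$-scheme, with fibres $X_K$ and $X_k$ and formal
completion $\cX$. We fix an invertible sheaf $\cL$ and a very ample sheaf
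$\cO(1)$ on $X$, and keep the same names for their inverse images. Modules are
left modules, and a tensor product of sheaves with no subscript is over $\cO$.
The twist $\cM(r)=\cO(r)\ot\cM$ is regarded only as an $\cO$-module.

All our spaces are noetherian, so cohomology commutes with filtered inductive
limits, and in particular with $\ot_VK$. By \emph{Serre's theorem} we mean the
following \cite[II 5.17, III 5.2]{Har}: if $\cF$ is a coherent sheaf on a
projective scheme over a noetherian ring, then for $r\gg0$ the sheaf $\cF(r)$ is
acyclic and generated by finitely many global sections.

\subsection{Arithmetic differential operators}\label{operators}

Let $\partial_1,\dots,\partial_N$ be the vector fields dual to local coordinates
on $X$. Berthelot's sheaf of rings $\Dm_X$ \cite[2.2]{Be} has the local
$\cO_X$-basis
\begin{equation}\label{basis}
\prod_{i=1}^N\lfloor n_i/p^m\rfloor!\;\frac{\partial_i^{n_i}}{n_i!},
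\qquad n_1,\dots,n_N\geq0 .
\end{equation}
Its $\pi$-adic completion is $\Dh_{\cX}$. One sets
$\Dh_{\cX,\Q}=\Dh_{\cX}\ot_VK$ and $\Dd_{\cX,\Q}=\varinjlim_m\Dh_{\cX,\Q}$. Each
such sheaf $\cD$ has a twisted form $\cD(\cL)=\cL\ot\cD\ot\cL^{-1}$. We
abbreviate the four twisted sheaves to
\[
\Dm,\qquad\Dh,\qquad\Dh_\Q,\qquad\Dd_\Q,
\]
and we put $\cA=\cD_{X_K}(\cL)$. If $j:X_K\to X$ is the inclusion, then
$j_*\cA=\Dm\ot_VK$.

Let $\Dm_d\subset\Dm$ consist of the operators of order at most $d$. Principal
symbols identify $\gr\Dm$ with a subalgebra of $\Sym(\cT_X)\ot_VK$. This
subalgebra does not depend on $\cL$, and has the monomials \eqref{basis} as a
local basis.

\subsection{Coherent modules}

Call an open subset of $\cX$ \emph{small} if it is affine and trivializes $\cL$
and $\cO(1)$. The sheaves $\Dh$, $\Dh_\Q$ and $\Dd_\Q$ are coherent, we have
$\Dh/\pi=\Dm/\pi$, and the following statements hold \cite[\S3]{Be}.
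\begin{enumerate}
\item[(B1)] Let $\cU$ be small. The ring $\Dh(\cU)$ is noetherian. A coherent
$\Dh$-module is acyclic on $\cU$, and its module of sections over $\cU$ is
$\pi$-adically separated and complete \cite[3.3]{Be}.
\item[(B2)] Every coherent $\Dh_\Q$-module has the form $\cM^\circ\ot_VK$, where
$\cM^\circ$ is a coherent $\Dh$-module \cite[3.4.5]{Be}. Dividing by the torsion
submodule, which is coherent, we may take $\cM^\circ$ without $\pi$-torsion.
\item[(B3)] Every coherent $\Dd_\Q$-module comes by extension of scalars from a
coherent $\Dh_\Q$-module, for some $m$ \cite[3.6.2]{Be}.
\end{enumerate}
Berthelot states these for $\cL=\cO$, and the equivalence $\cM\mapsto\cL\ot\cM$
between $\cD$-modules and $\cD(\cL)$-modules gives the general case. They are
unaffected by completing $V$, so we need not assume $V$ complete.

\subsection{Homogeneous spaces and weights}\label{flag}

Suppose here that $X=G/P$. This scheme is smooth and projective over $V$, and
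$\det\cT_X$ is ample (\cite[XXII 5.8]{SGA}, \cite[II 4.4]{Jan}). Since $G\to X$
is smooth and surjective, the map $\cO_X\ot_V\Lie(G)\to\cT_X$ is onto. Thus
$\cT_X$ is globally generated.

A $P$-module $W$, free of finite rank, defines a $G$-equivariant vector bundle
$\cL_W$. Its sections over an open set are the $W$-valued functions $f$ on the
preimage in $G$ such that $f(gy)=y^{-1}f(g)$ for $y\in P$. This construction is
an equivalence of categories, inverse to taking the fibre at the origin. A
character $\nu$ of $P$ gives an invertible sheaf $\cL_\nu$, and $\cT_X$
corresponds to $\Lie(G)/\Lie(P)$. We write $\cD(\lambda)$ for $\cD(\cL_\lambda)$.

Over an algebraic closure of $K$, choose a maximal torus and a Borel subgroup
$T\subset B\subset P$. We take the roots of $B$ to be the negative ones, and
$2\rho$ to be the sum of the positive ones. A weight $\nu$ is dominant if
$\langle\nu,\alpha^\vee\rangle\geq0$ for all simple roots $\alpha$, and dominant
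and regular if these numbers are all positive. Since
$\langle\rho,\alpha^\vee\rangle=1$, a character $\lambda$ is dominant exactly
when $\lambda+\rho$ is dominant and regular. We use the following part of the
Borel--Weil theorem \cite[II 2.2, 2.6, 4.6]{Jan}.
\begin{enumerate}
\item[(BW)] For a character $\nu$ of $P$, the space $\Gamma(X_K,\cL_\nu)$ is
nonzero if and only if $\nu$ is dominant. In that case it has the weight $\nu$
with multiplicity one, and its other weights have the form $\nu-\beta$, where
$\beta$ is a nonempty sum of positive roots.
\end{enumerate}

\section{A criterion for affinity of the formal scheme}

We return to an arbitrary smooth projective $X$. Consider the following
conditions (E) on the generic fibre. For every $r\geq1$ there are integers $a,b$
such that, as $\cA$-modules,
\begin{enumerate}
\item[(E1)] $\cA$ is a direct summand of $(\cA\ot\cO(-r))^a$;
\item[(E2)] $\cA\ot\cO(-r)$ is a quotient of $\cA^b$.
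\end{enumerate}

\begin{mainthm}\label{criterion}
Assume that $\cT_X$ is globally generated and that {\rm(E)} holds. Then $\cX$ is
$\Dh_\Q$-affine for every $m$, and $\Dd_\Q$-affine.
\end{mainthm}

The proof ends in \ref{equivalence}. Both hypotheses are in force from
\ref{fibre} to the end of this section.

\medskip\noindent\textbf{Remark.}
If $X_K$ is $\cA$-affine, then (E) holds. Indeed, a surjection
$\cO(-r)^a\to\cO$ induces a surjection $(\cA\ot\cO(-r))^a\to\cA$ with acyclic
kernel. The section $1$ therefore lifts, which gives (E1). The module
$\cA\ot\cO(-r)$ is generated by global sections, and finitely many suffice
because it is coherent, which gives (E2). So \ref{criterion} contains
\cite[Th\'eor\`eme 2.1]{NH}, without the hypothesis made there that $\cO_X$ is
acyclic. For flag varieties we shall check (E) directly.

\subsection{Results on the special fibre}\label{fibre}

\begin{lem}\label{symbols}
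The $\cO_X$-algebra $\gr\Dm$ is generated by finitely many global sections.
\end{lem}

\begin{proof}
For a finite family $\theta=(\theta_i)$ of vector fields, let $R(\theta)$ be the
$\cO_X$-subalgebra of $\Sym(\cT_X)\ot_VK$ generated by the $\theta_i^l/l!$ with
$l\leq p^m$. The formula
\[
\frac{(\sum_if_i\theta_i)^l}{l!}
=\sum_{\sum l_i=l}\ \prod_if_i^{l_i}\frac{\theta_i^{l_i}}{l_i!}
\]
shows that $R(\theta)$ depends only on the $\cO_X$-module spanned by $\theta$.
As $\cT_X$ is spanned by finitely many global fields, it suffices to check
locally that $\gr\Dm=R(\partial_1,\dots,\partial_N)$.

The generators on the right are among the monomials \eqref{basis}. Conversely,
if $n=qp^m+s$ with $0\leq s<p^m$, Legendre's formula gives
$v_p(n!)=v_p(q!)+v_p(s!)+q\,v_p((p^m)!)$. Hence $q!\,\partial_i^n/n!$ equals
$(\partial_i^s/s!)\,(\partial_i^{p^m}/(p^m)!)^q$ up to a unit of
$\mathbf{Z}_{(p)}$.
\end{proof}

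\begin{prop}\label{special}
Let $\cN$ be a locally finitely presented $\Dm/\pi$-module. For $r\gg0$, the
sheaf $\cN(r)$ is acyclic, and there is an $\cO$-linear map $\cO(-r)^e\to\cN$,
for some $e$, whose image generates $\cN$ over $\Dm$.
\end{prop}

\begin{proof}
The sheaf $\cN$ is quasi-coherent on $X_k$, so it is the filtered union of its
coherent $\cO$-submodules. By quasi-compactness one of them, $\cF$, generates it
over $\Dm$. Serre's theorem for $\cF$ gives the second assertion.

Filter $\cN$ by the coherent subsheaves $\cN_d=\Dm_d\cF$, with $\cN_{-1}=0$. Then
$\gr\cN$ is generated by $\cF$ over $\gr\Dm$. By \ref{symbols}, it is a
quasi-coherent module of finite type over a polynomial algebra
$\cO_{X_k}[t_1,\dots,t_u]$. In other words, it is the direct image of a coherent
sheaf under the affine projection $X_k\times\mathbf{A}^u\to X_k$. Serre's theorem
over $k[t_1,\dots,t_u]$ shows that $(\gr\cN)(r)$ is acyclic for $r\gg0$. For such
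$r$, every summand $(\cN_d/\cN_{d-1})(r)$ is acyclic. So is every $\cN_d(r)$, by
induction on $d$, and so is their union $\cN(r)$.
\end{proof}

\subsection{Passage to the formal scheme}

\begin{prop}\label{serre}
Let $\cM$ be a coherent $\Dh_\Q$-module. For $r\gg0$, the sheaf $\cM(r)$ is
acyclic and $\cM$ is a quotient of $(\Dh_\Q\ot\cO(-r))^e$ for some $e$.
\end{prop}

\begin{proof}
Choose $\cM^\circ$ without $\pi$-torsion as in (B2), and take $r$ as in
\ref{special} for $\cN=\cM^\circ/\pi\cM^\circ$. Let $C$ be the \v Cech complex of
$\cM^\circ(r)$ for a finite cover by small open sets. By (B1), $C$ computes the
cohomology of $\cM^\circ(r)$, its terms are separated and complete, and $C/\pi C$
is the \v Cech complex of $\cN(r)$. So $C/\pi C$ is exact in positive degrees.

A cocycle $z$ of $C$ of positive degree can therefore be written
$z=dy_0+\pi z_1$. Since $C$ has no $\pi$-torsion, $z_1$ is again a cocycle.
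Repeating, we find $z=d(\sum_i\pi^iy_i)$. Thus $\cM^\circ(r)$ is acyclic.

In particular $\Gamma(\cX,\cM^\circ(r))\to\Gamma(X_k,\cN(r))$ is onto, so the map
$\cO(-r)^e\to\cN$ of \ref{special} lifts to $\cM^\circ$. The cokernel of the
induced map $(\Dh\ot\cO(-r))^e\to\cM^\circ$ is a coherent module on which $\pi$
is surjective. By (B1) it is zero. Inverting $\pi$ gives both assertions.
\end{proof}

We now remove the twist. This is the only place where (E) is used.

\begin{prop}\label{AB}
Let $\cD$ be $\Dh_\Q$ or $\Dd_\Q$. Every coherent $\cD$-module $\cM$ is acyclic
and generated by finitely many global sections.
\end{prop}

\begin{proof}
Let first $\cD=\Dh_\Q$, and fix one $r\geq1$ as in \ref{serre}. Apply to (E) the
functor $j_*$, which is exact on quasi-coherent modules. Then restrict to the
underlying space of $\cX$, and extend scalars from $j_*\cA=\Dm\ot_VK$ to $\cD$.
These operations preserve direct summands and surjections, so (E1) and (E2) hold
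with $\cD$ in place of $\cA$. Now
\[
\mathcal{H}om_{\cD}(\cD\ot\cO(-r),\cM)=\cM(r).
\]
Hence (E1) makes $\cM=\mathcal{H}om_{\cD}(\cD,\cM)$ a direct summand of
$\cM(r)^a$ as a sheaf of abelian groups, and $\cM$ is acyclic. By (E2) and
\ref{serre}, $\cM$ is a quotient of $\cD^{be}$.

Let next $\cD=\Dd_\Q$. By (B3), $\cM$ comes from a coherent module $\cM_{m_0}$ of
some level $m_0$, and global generators of $\cM_{m_0}$ generate $\cM$. Moreover
$\cM=\varinjlim_{m\geq m_0}\cM_m$, where $\cM_m$ is the coherent $\Dh_\Q$-module
obtained from $\cM_{m_0}$ by extension of scalars. Each $\cM_m$ is acyclic, hence
so is $\cM$.
\end{proof}

\begin{cor}\label{equivalence}
With $\cD$ as above and $D=\Gamma(\cX,\cD)$, the functor $\Gamma(\cX,\cdot)$ is
an equivalence from coherent $\cD$-modules to finitely presented $D$-modules,
with quasi-inverse $\cD\ot_D\cdot$.
\end{cor}

\begin{proof}
By \ref{AB}, $\Gamma$ is exact on coherent modules, and each coherent module is
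the cokernel of a map between free $\cD$-modules of finite rank. So both functors
are right exact and take values in the stated categories. The adjunction maps
$M\to\Gamma(\cX,\cD\ot_DM)$ and $\cD\ot_D\Gamma(\cX,\cM)\to\cM$ are isomorphisms
for free modules of finite rank, and therefore for cokernels of maps between
them.
\end{proof}

\subsection{The algebras of global sections}

\begin{prop}\label{sections}
Each $\Gamma(\cX,\Dh_\Q)$ is a left noetherian Banach algebra. Their inductive
limit is $\Gamma(\cX,\Dd_\Q)$, and it is left coherent.
\end{prop}

\begin{proof}
Keep the notation of \ref{equivalence}. A finitely generated left ideal $I$ of
$D$ is the image of a map $D^a\to D$. The image $\cD I$ of the corresponding map
$\cD^a\to\cD$ is coherent, and exactness of $\Gamma$ gives
$\Gamma(\cX,\cD I)=I$. So $I$ is finitely presented, and $D$ is left coherent.

Let $\cD=\Dh_\Q$, and let $(I_n)$ be an increasing sequence of such ideals. By
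(B1), the sequence $(\cD I_n)$ is stationary on each member of a finite cover by
small open sets. Hence $(I_n)$ is stationary, and $D$ is left noetherian.

Finally, $\Gamma(\cX,\Dh)$ is the kernel of a \v Cech differential between
separated, complete, torsion-free $V$-modules. It is therefore $\pi$-adically
separated and complete. It remains to recall that $\Gamma$ commutes with $\ot_VK$
and with $\varinjlim_m$.
\end{proof}

\section{The arithmetic Beilinson--Bernstein theorem}

From now on $X=G/P$, with the notation of \ref{flag}. Only (E) remains to be
checked.

\subsection{Euler identities}

\begin{prop}\label{euler}
Let $\lambda$ and $\mu$ be dominant characters of $P$, and let $s_1,\dots,s_a$ be
a basis of $E=\Gamma(X_K,\cL_\mu)$. View each $s_i$ as a map
$\cL_\lambda\to\cL_{\lambda+\mu}$. There are differential operators
$Q_i:\cL_{\lambda+\mu}\to\cL_\lambda$ on $X_K$ such that
\[
\sum_iQ_i\,s_i=1,\qquad\sum_is_i\,Q_i=\gamma,\qquad\text{where}\quad
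\gamma=\frac{\dim\Gamma(X_K,\cL_\lambda)}{\dim\Gamma(X_K,\cL_{\lambda+\mu})}\neq0 .
\]
\end{prop}

\begin{proof}
Both dimensions are nonzero by (BW). The equations are $K$-linear in the $Q_i$,
and the formation of global differential operators commutes with field extension.
So we may replace $K$ by its algebraic closure.

\smallskip\emph{The Casimir operator.}
Let $\Omega$ be the Casimir element for the Killing form. We write $(\ ,\ )$ for
the induced form on weights, which is positive definite, and put
$c(\nu)=(\nu,\nu+2\rho)$. The element $\Omega$ defines the same bi-invariant
operator on functions on $G$, whether $\Lie(G)$ acts through left or through right
translations. Using left translations, we see that it induces a $G$-invariant
differential operator on each bundle $\cL_W$. Using right translations, we find
that a scalar function $f$ on a right $B$-stable open subset of $G$ satisfies
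\begin{equation}\label{casimir}
\Omega f=c(\nu)f\qquad\text{if}\quad
f(gy)=\nu(y)^{-1}f(g)\ \text{ for all }y\in B .
\end{equation}
Indeed, $\Omega=\sum_ih_i^2-2h_\rho+2\sum_{\alpha>0}e_\alpha e_{-\alpha}$, where
$(h_i)$ is an orthonormal basis of $\Lie(T)$, the element $h_\rho$ is dual to
$\rho$, and $e_{\pm\alpha}$ are dual root vectors. Each $e_{-\alpha}$ kills $f$,
and $h\in\Lie(T)$ multiplies $f$ by $-\nu(h)$.

\smallskip\emph{The first identity.}
Let $(s_i^*)$ be the dual basis of $E^*$. The map
\[
\sigma:\cL_\lambda\to\cL_{\lambda+\mu}\ot_KE^*,\qquad
f\mapsto\sum_is_if\ot s_i^*,
\]
is equivariant and nonzero. So it comes from an inclusion of $P$-modules
$K_\lambda\subset W=K_{\lambda+\mu}\ot_KE^*$, where $K_\nu$ is the line of
character $\nu$. Extend this line to a complete $B$-stable flag
$K_\lambda=W_1\subset\dots\subset W_a=W$. By (BW), for $l\geq2$ the weight of
$W_l/W_{l-1}$ is $\nu_l=\lambda+\beta_l$, where $\beta_l$ is a nonempty sum of
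positive roots. Hence
\[
c(\nu_l)-c(\lambda)=(\beta_l,\beta_l)+2(\beta_l,\lambda+\rho)>0,
\]
and we can form on $\cL_W$ the invariant differential operator
\[
\Pi=\prod_{l=2}^a\frac{\Omega-c(\nu_l)}{c(\lambda)-c(\nu_l)} .
\]
Suppose that a local section $f$ of $\cL_W$ takes its values in $W_l$. Applying
\eqref{casimir} to $f$ modulo $W_{l-1}$, we see that $(\Omega-c(\nu_l))f$ takes
its values in $W_{l-1}$. So $\Pi$ maps $\cL_W$ into the subbundle
$\sigma(\cL_\lambda)$. By \eqref{casimir} again, it is the identity on that
subbundle. Define differential operators $Q_i$ by $\sigma(Q_if)=\Pi(f\ot s_i^*)$.
The equality $\Pi\sigma=\sigma$ then reads $\sum_iQ_is_i=1$.

\smallskip\emph{The second identity.}
The linear map $s_i^*\mapsto Q_i$ is $G$-equivariant, and the tensor
$\sum_is_i\ot s_i^*$ is invariant. So the operator $\Theta=\sum_is_iQ_i$ on
$\cL_{\lambda+\mu}$ is invariant. If it had order $d\geq1$, its principal symbol
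at the origin would be a nonzero $T$-fixed vector of $\Sym^d(\Lie(G)/\Lie(P))$.
There is no such vector, since the weights of this space are sums of $d$ positive
roots. Thus $\Theta$ is a global function, that is, a constant. Taking traces on
global sections gives
\[
\Theta\cdot\dim\Gamma(X_K,\cL_{\lambda+\mu})
=\sum_i\tr(s_iQ_i)=\sum_i\tr(Q_is_i)=\dim\Gamma(X_K,\cL_\lambda),
\]
so $\Theta=\gamma$.
\end{proof}

\begin{mainthm}[Noot-Huyghe]\label{main}
Let $\lambda$ be a character of $P$ with $\lambda+\rho$ dominant and regular.
The formal flag variety $\cX$ is $\Dh_{\cX,\Q}(\lambda)$-affine for every
$m\geq0$, and it is $\Dd_{\cX,\Q}(\lambda)$-affine.
\end{mainthm}

\begin{proof}
By \ref{flag}, $\cT_X$ is globally generated and $\lambda$ is dominant. Take
$\cL=\cL_\lambda$, and let $\cO(1)$ be a very ample power of $\det\cT_X$. For
$r\geq1$ we have $\cO(r)=\cL_\mu$ for a character $\mu$ of $P$, which is dominant
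by (BW). The $\cA$-module $\cP=\cA\ot\cO(-r)$ is the sheaf of differential
operators from $\cL_{\lambda+\mu}$ to $\cL_\lambda$ on $X_K$.

Take $s_i$ and $Q_i$ as in \ref{euler}. By the first identity, the $\cA$-linear
maps
\[
\cA\to\cP^a,\quad A\mapsto(AQ_i)_i,\qquad\text{and}\qquad
\cP^a\to\cA,\quad(R_i)_i\mapsto\sum_iR_is_i,
\]
compose to the identity of $\cA$. This is (E1). By the second identity, every
local section $R$ of $\cP$ equals $\gamma^{-1}\sum_i(Rs_i)Q_i$, so the $Q_i$
generate $\cP$. This is (E2). Theorem~\ref{criterion} now applies.
\end{proof}

Proposition~\ref{sections} applies as well, and yields the complement
\cite[Th\'eor\`eme 3.2]{NH}.

\begin{mainthm}[Noot-Huyghe]
For $\lambda$ as in \ref{main}, each algebra $\Gamma(\cX,\Dh_{\cX,\Q}(\lambda))$
is complete and left noetherian. The algebra $\Gamma(\cX,\Dd_{\cX,\Q}(\lambda))$
is left coherent, and it is weakly complete as the inductive limit of these
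complete algebras.
\end{mainthm}

\end{document}
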